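\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\sch}{\mathfrak{S}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\BPD}{\mathrm{BPD}}
\newcommand{\ch}{\mathtt{ch}}
\newcommand{\flip}{\mathtt{flip}}
\newcommand{\sort}{\mathtt{sort}}
\newcommand{\pop}{\mathtt{pop}}
\newcommand{\Ch}{\mathcal{C}}

\title{The Gao--Huang bijection on Bruhat chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu showed that the pipe dream and bumpless pipe dream formulas for a Schubert polynomial are the two extreme members of a family of $(n-1)!$ formulas in terms of chains in the Bruhat order. He used Lenart's growth diagrams to construct a bijection between the two extremes, and conjectured that it is the canonical bijection of Gao and Huang. We prove this conjecture. The main tool is an explicit bijection of Bender--Knuth type that exchanges a Pieri chain for $h_d(x_1,\ldots,x_k)$ with a Pieri chain for a power of $x_1$. It is defined on every Bruhat interval, including intervals on which growth diagrams do not preserve Pieri chains. As a consequence, the Gao--Huang bijection extends to an explicit weight-preserving bijection from each of the $(n-1)!$ chain models to pipe dreams.
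\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomial $\sch_w$, $w\in S_n$, is the generating function of the pipe dreams of $w$ \cite{BB,BJS} and also of the bumpless pipe dreams of $w$ \cite{LLS}. Gao and Huang \cite{GH} found a weight-preserving bijection $\varphi:\BPD(w)\to\PD(w)$, which is canonical in the sense that it respects Monk's rule. Their algorithm reroutes pipes, and removes one blank tile at a time. Yu \cite{Yu} found a bijection of a different kind, which uses only Lenart's growth diagrams \cite{Lenart} in the Bruhat order. He conjectured that the two coincide and checked this for $n\leq 7$. This paper proves the conjecture, and extends the common bijection to all of the chain models introduced in \cite{Yu}.

\subsection*{Bruhat chain formulas and growth diagrams}

A Bruhat cover $u\lessdot ut_{ij}$ is a \emph{$k$-cover}, written $\lessdot_k$, if $i\leq k<j$. A saturated chain of $k$-covers is \emph{increasing} if the smaller of the two exchanged values increases along it. When there is such a chain from $u$ to $v$ we write $u\step{k}v$, and we call this a \emph{step of level $k$} and of \emph{length} $\ell(v)-\ell(u)$. Sottile's Pieri formula \cite{Sottile} says that
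\begin{equation}\label{eq:pieri}
\sch_u\,h_d(x_1,\ldots,x_k)=\sum_{\substack{u\step{k}v\\ \ell(v)-\ell(u)=d}}\sch_v,
\end{equation}
where $v$ ranges over $S_\infty$. For $\gamma\in S_{n-1}$ let $\Ch_\gamma(w)$ be the set of chains
$$w\step{\gamma(1)}\cdot\step{\gamma(2)}\cdots\step{\gamma(n-1)}w_0$$
in $S_n$, and let $d_k(C)$ be the length of the step of level $k$ in $C$. Then
\begin{equation}\label{eq:chains}
\sch_w=\sum_{C\in\Ch_\gamma(w)}\ \prod_{k=1}^{n-1}x_k^{\,n-k-d_k(C)}.
\end{equation}
This is due to Bergeron and Sottile \cite{BS} for $\gamma=\mathrm{id}$ and to Yu \cite[\S2.2]{Yu} in general.

Lenart and Sottile \cite{LS} gave a weight-preserving bijection $\ch:\PD(w)\to\Ch_{\mathrm{id}}(w)$, and Yu gave one $\ch:\BPD(w)\to\Ch_{(n-1,\ldots,1)}(w)$. By reversing the order of the levels with growth diagrams, Yu then obtained a bijection
$$\flip:\Ch_{(n-1,\ldots,1)}(w)\to\Ch_{\mathrm{id}}(w).$$
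All of these maps are recalled below. Our first result is the following.

\begin{theorem}[Yu's conjecture]\label{theorem:main}
For every $w\in S_n$ and every $D\in\BPD(w)$,
$$\flip(\ch(D))=\ch(\varphi(D)).$$
\end{theorem}

In particular, by \cite[Theorem~4.5]{GH}, the growth diagram bijection respects Monk's rule.

\subsection*{An exchange rule for Pieri chains}

By \eqref{eq:pieri}, interchanging the levels and the lengths of two consecutive steps does not change the number of chains with given endpoints. Yu asked for an explicit bijection explaining this \cite[Problem~2.10]{Yu}. He showed that growth diagrams give one in a special case, but not in general. We solve the problem whenever one of the two levels is $1$, with no condition on the endpoints.

\begin{theorem}[Exchange]\label{theorem:exchange}
Let $u,w\in S_n$, $1\leq k<n$ and $d\geq0$. The exchange of Definition~\ref{definition:exchange} is a bijection
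$$\{v: u\step{k}v\step{1}w,\ \ell(v)-\ell(u)=d\}\longrightarrow\{y: u\step{1}y\step{k}w,\ \ell(w)-\ell(y)=d\}.$$
\end{theorem}

A step of level $1$ is recorded by the set $A$ of values that pass through the first position. The exchange covers $A$ by disjoint \emph{classes}, each of which meets $A$ in a final segment, and replaces every final segment by the initial segment of the same size. The idea of reflecting within independent segments is that of Bender and Knuth \cite{BK}.

By repeated exchanges we can move the step of level $1$ to the front of any chain. What remains is then a chain in $S_{n-1}$, and we can continue in the same way.

\begin{theorem}[The bijection for all orders]\label{theorem:allorders}
For every $\gamma\in S_{n-1}$, repeated exchanges give a weight-preserving bijection $\sort:\Ch_\gamma(w)\to\Ch_{\mathrm{id}}(w)\cong\PD(w)$. For $\gamma=(n-1,\ldots,1)$ it is the Gao--Huang bijection.
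\end{theorem}

Theorem~\ref{theorem:main} is proved by showing separately that $\flip$ and $\varphi$ are both computed by $\sort$.

\subsection*{Relation to earlier work}

Knutson and Udell \cite{KU} gave another bijection between pipe dreams and bumpless pipe dreams, through hybrid pipe dreams. As reported in \cite{Yu}, it agrees with $\varphi$. Hybrid pipe dreams account for $2^{n-2}$ of the $(n-1)!$ orders $\gamma$ \cite[\S6]{Yu}. Gregory and Hamaker \cite{GrH} described $\varphi$ for vexillary permutations in terms of tableaux, and Huang and Pylyavskyy \cite{HP} related Lenart's growth diagrams to insertion on bumpless pipe dreams. Samuel \cite[\S4.3]{Samuel} showed that the effect of one Gao--Huang step on the top rows of a diagram depends only on those rows. Lemma~\ref{lemma:pop} below is an explicit form of this locality.

The construction closest in spirit to Theorem~\ref{theorem:exchange} is the local rule for affine insertion of Lam, Lapointe, Morse and Shimozono \cite{LLMS}, which commutes a weak strip with a strong strip one cover at a time. We do not use that rule, and we have not compared it with ours.

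\subsection*{Further directions}

We do not solve \cite[Problem~2.10]{Yu} when both levels are arbitrary, and Theorem~\ref{theorem:allorders} does not require it. It would also be interesting to describe directly the Monk bijections that $\sort$ induces on the chain models for general $\gamma$.

\subsection*{Outline of the paper}

Section~\ref{section:exchange} describes steps by systems of paths, proves Theorem~\ref{theorem:exchange}, and constructs $\sort$. Section~\ref{section:growth} identifies the exchange with Lenart's growth diagram in the case needed for $\flip$. Section~\ref{section:bpd} identifies it with the Gao--Huang algorithm and completes the proofs of Theorems~\ref{theorem:main} and~\ref{theorem:allorders}.

\section{Pieri chains and the exchange}\label{section:exchange}

\subsection{Some preliminaries}

\begin{definition}[Words, heads, tails, arcs]\label{definition:words}
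The \emph{word} of $u\in S_n$ is $\bar u=u^{-1}$, and $\bar u(c)$ is the \emph{letter} in \emph{column} $c$. Once a level $k$ is fixed, letters $\leq k$ are called \emph{heads} and letters $>k$ are called \emph{tails}.

Exchanging a letter $i$ in column $c$ with a larger letter $j$ in a column $c'>c$ increases the length. It is a cover exactly when no column strictly between $c$ and $c'$ holds a letter between $i$ and $j$. It is a $k$-cover if, in addition, $i$ is a head and $j$ is a tail. We call $c\to c'$ its \emph{arc}, and we say that the columns strictly between $c$ and $c'$ lie \emph{under} the arc. A chain of $k$-covers is increasing when the left ends of its arcs strictly increase.
\end{definition}

\begin{definition}[Path systems, blank columns]\label{definition:paths}
A \emph{path} in $\bar u$ is a sequence of columns $b_0<\cdots<b_m$, $m\geq0$, such that $b_0$ holds a head and the other columns hold tails. To \emph{slide} along the path is to move the letter in column $b_t$ to column $b_{t-1}$ for each $t\geq1$, and the head to column $b_m$. The arcs of the path are $b_{t-1}\to b_t$. Such an arc has head $\bar u(b_0)$ and tail $\bar u(b_t)$.

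A \emph{path system} consists of pairwise disjoint paths, one for each head. A column on no path is \emph{blank}.
\end{definition}

The next lemma is a version of the description of Pieri chains by disjoint cycles in \cite{Sottile}. We prove it in the form that we need.

\begin{lemma}\label{lemma:paths}
Fix a level $k$.
\begin{enumerate}
\item[(a)] If sliding along a path system with $d$ arcs turns $\bar u$ into $\bar v$, then $\ell(v)\geq\ell(u)+d$. If equality holds, then $u\step{k}v$.
\item[(b)] If $u\step{k}v$, there is a unique path system that turns $\bar u$ into $\bar v$, and its arcs are those of the increasing chain. A path with a column under an arc lies entirely under that arc. If the arc has head $i$ and tail $j$, then no column under it holds a letter between $i$ and $j$, either in $\bar u$ or in $\bar v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply the arcs in order of their left ends. Each exchanges a head with a tail to its right, and so increases the length. In the case of equality each is a $k$-cover.

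(b) Take an increasing chain from $u$ to $v$. We claim that it has no two arcs $b\to b'$ and $c\to c'$ with $b<c<b'\leq c'$. Suppose that it does, and let $i$ and $h$ be the heads that they move. The head $i$ can leave column $b'$ only by an arc with left end $b'$, so it is still there when $c\to c'$ is applied. Hence $b'\neq c'$, and the cover condition gives $i<h$. Between the two covers, $h$ moves only to the right and only along arcs with left ends greater than $b$. So $h$ was under $b\to b'$ when that arc was applied, which gives $h<i$. This contradiction proves the claim.

It follows that when an arc $c\to c'$ is applied, the columns in $(c,c']$ have not yet been touched. The right ends of the arcs are therefore distinct and hold tails in $\bar u$. A tail that has been moved is not moved again, since the left ends increase. So the columns visited by the heads form a path system that turns $\bar u$ into $\bar v$. It is unique, because its paths with more than one column are the supports of the nontrivial cycles of $vu^{-1}$.

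No two arcs cross, share a left end, or share a right end. Hence a path with a column under an arc stays under it. In particular $\bar u$ and $\bar v$ have the same set of letters under each arc, and the last assertion is the cover condition.
\end{proof}

\begin{definition}[Supports]\label{definition:support}
At level $1$ a path system is a single path, that is, a set $A$ of columns whose smallest element holds the letter $1$. We write $A\cdot v$ for the permutation obtained from $v$ by sliding along $A$. If $v\step{1}A\cdot v$, we call $A$ the \emph{support} of this step. The step has length $|A|-1$, and by Lemma~\ref{lemma:paths}(b),
\begin{equation}\label{eq:minimum}
\text{if $a<a'$ are consecutive in $A$, then $\bar v(a')<\bar v(c)$ for all $a<c<a'$.}
\end{equation}
\end{definition}

From now on the words head, tail, path and blank refer to the level $k$.

\subsection{Definition}

\begin{definition}[Classes, the exchange]\label{definition:exchange}
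Suppose that $u\step{k}v\step{1}w$, and let $A$ be the support of the second step. Let $e_1<\cdots<e_r$ be the elements of $A$ that are not blank for the first step. Since $\min A$ holds the letter $1$ in $\bar v$, we have $e_1=\min A$. For $t<r$ let $\beta_t$ be the element of $A$ that precedes $e_{t+1}$, and put $\beta_0=0$ and $\beta_r=\max A$.

Let $L_t$ be the set of columns in $(\beta_{t-1},e_t]$ that lie on the path through $e_t$. The $t$-th \emph{class} is
$$K_t=L_t\cup\bigl(A\cap[e_t,\beta_t]\bigr).$$
Writing $\alpha_t=\min K_t$, we have $\beta_{t-1}<\alpha_t\leq e_t\leq\beta_t=\max K_t$. The classes cover $A$, and $A\cap K_t$ is a final segment of $K_t$.

Let $B$ consist of the $|A\cap K_t|$ smallest elements of $K_t$, for every $t$. The \emph{exchange} replaces $v$ by
$$y=B\cdot u.$$
This makes sense because $L_1$ is the whole path of the head $1$, so that $\min B=\alpha_1$ holds the letter $1$ in $\bar u$.
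\end{definition}

We also put $f_t=\max(B\cap K_t)$ and $U_t=K_t\cap[f_t,\beta_t]$, so that $|U_t|=|L_t|$. Note that every column of $K_t$ other than $\alpha_t$ holds a tail in $\bar u$.

\begin{example}\label{example:exchange}
Let $k=3$, $\bar u=12543$, $\bar v=15423$ and $\bar w=45231$. The first step slides along $2\to3\to4$ and has no blank column. The second has support $A=\{1,3,4,5\}$. The classes are $\{1\},\{2,3\},\{4\},\{5\}$, so $B=\{1,2,4,5\}$ and $\bar y=24531$. Sliding along $1\to2\to3$ turns $\bar y$ into $\bar w$.
\end{example}

\subsection{Proof of the exchange theorem}

\begin{lemma}\label{lemma:classes}
Every column in $[\alpha_t,\beta_t]\setminus K_t$ is blank for $u\step{k}v$.
\end{lemma}

\begin{proof}
Let $c<c'$ be consecutive elements of $K_t$. We show that no path has a column strictly between them.

Suppose that $c'\leq e_t$. Then $c\to c'$ is an arc, say with head $h$. The letter $\bar v(e_t)$ is either $h$ or a tail, so it is at least $h$. The letters of $\bar v$ under the arc exceed $\bar v(e_t)$: this is \eqref{eq:minimum} if $t>1$, and is trivial if $t=1$. By Lemma~\ref{lemma:paths}(b) they are therefore all tails. A path with a column under the arc would lie entirely under it, and would leave a head there.

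Suppose instead that $c\geq e_t$. Then $c$ and $c'$ are consecutive in $A$, and $c'$ is blank and holds a tail $j$. If some path has a column between $c$ and $c'$, let $b$ be the last such column on it. By \eqref{eq:minimum} we have $\bar v(b)>j$. Thus $\bar v(b)$ is a tail, and it is the tail of an arc with left end $b$. The column $c'$ lies under this arc and holds a letter between its head and its tail, contrary to Lemma~\ref{lemma:paths}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:exchange}]
\emph{Step 1: the words of $y$ and $w$.}
For $c\in K_t\setminus\{\beta_t\}$ let $c^+$ be the next element of $K_t$. Outside the classes we have $\bar w=\bar v$ and $\bar y=\bar u$. For $c\in K_t$ the definitions give
\begin{equation}\label{eq:words}
\bar w(c)=\begin{cases}\bar u(c^+)&\text{if }c<\beta_t,\\ \bar v(e_{t+1})&\text{if }c=\beta_t,\end{cases}
\qquad\qquad
\bar y(c)=\begin{cases}\bar u(c^+)&\text{if }c<f_t,\\ \bar u(\alpha_{t+1})&\text{if }c=f_t,\\ \bar u(c)&\text{if }c>f_t.\end{cases}
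\end{equation}
Here the index $r+1$ is read as $1$, and $\bar v(e_1)=\bar u(\alpha_1)=1$.

\emph{Step 2: the new paths.}
By Lemma~\ref{lemma:classes}, each path of $u\step{k}v$ is a succession of \emph{pieces}. A piece is either one of the sets $L_t$ or a single column outside all the intervals $[\alpha_t,\beta_t]$. Replace each piece $L_t$ by $U_{t-1}$, where $U_0$ means $U_r$, and keep the other pieces. The resulting sequences are disjoint, and their total number of columns is unchanged.

They are also increasing. The path of the head $1$ is $L_1$, and it becomes $U_r$. On any other path the replacements move pieces to the left, so we only need to compare $U_{t-1}$ with the new piece before it. The old piece before $L_t$ lies in columns $\leq\beta_{t-1}$, by the definition of $L_t$. It is therefore some $L_s$ with $2\leq s\leq t-1$, or a single column less than $\alpha_{t-1}$. In both cases the corresponding new piece lies to the left of $\alpha_{t-1}$, and hence of $U_{t-1}$.

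\emph{Step 3: the new steps.}
Formula \eqref{eq:words} shows three things.
\begin{itemize}
\item The first letter of each new piece in $\bar y$ is the first letter of the old piece in $\bar u$.
\item The last letter of each new piece in $\bar w$ is the last letter of the old piece in $\bar v$.
\item The other letters of a new piece in $\bar y$ are tails, and in $\bar w$ each has moved to the preceding column of the piece.
\end{itemize}
Moreover $\bar y$ and $\bar w$ agree outside the new pieces. So the new sequences form a path system in $\bar y$ with $d$ arcs, and sliding along it gives $\bar w$. Lemma~\ref{lemma:paths}(a), at the levels $1$ and $k$, gives
$$\ell(y)\geq\ell(u)+|B|-1,\qquad\ell(w)\geq\ell(y)+d.$$
But $\ell(w)=\ell(u)+d+|A|-1$ and $|A|=|B|$, so both are equalities. Hence $u\step{1}y\step{k}w$, and the second step has length $d$.

\emph{Step 4: the inverse.}
The permutations $u,y,w$ determine $B$ and the new paths. The elements of $B$ that are not blank for $y\step{k}w$ are exactly $f_1,\ldots,f_r$. Thus we recover $B\cap K_t=B\cap(f_{t-1},f_t]$, where $f_0=0$, and with it $\alpha_t$.

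The set $U_r$ is the new path of the head $1$. For $t<r$, the piece that follows $U_t$ on its path, if there is one, corresponds to the old piece that follows $L_{t+1}$. It is a single column greater than $e_{t+1}$, or it is $U_s$ with $s\geq t+1$. So $U_t$ is the set of columns in $[f_t,\alpha_{t+1})$ on the new path through $f_t$.

We have now recovered the classes. Replacing the initial segments $B\cap K_t$ by final segments of the same sizes recovers $A$, and $v$ is determined by $A$ and $w$. Hence the exchange is injective. By \eqref{eq:pieri}, the size of each of the two sets in the theorem is the coefficient of $\sch_w$ in $\sch_u\,h_d(x_1,\ldots,x_k)\,x_1^{\ell(w)-\ell(u)-d}$; both sets are empty if this exponent is negative. So the exchange is a bijection.
\end{proof}

\subsection{Sorting a chain}

A \emph{pipe dream} of $w\in S_n$ is a set of \emph{crossings} $(i,c)$, with $i,c\geq1$ and $i+c\leq n$, such that the numbers $i+c-1$, read from right to left in each row and from the top row down, form a reduced word for $w$.

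If $y\in S_n$ has $y(1)=n$, define $\hat y\in S_{n-1}$ by $\hat y(i)=y(i+1)$. The word of $\hat y$ is obtained by deleting the final letter $1$ from $\bar y$ and subtracting $1$ from the other letters. The permutations with $y(1)=n$ form an upper interval in the Bruhat order, and $y\mapsto\hat y$ is an isomorphism from this interval onto $S_{n-1}$. For $k\geq2$ it identifies $k$-covers with $(k-1)$-covers having the same arcs.

The bijection $\ch:\PD(w)\to\Ch_{\mathrm{id}}(w)$ of \cite{LS} has the following recursive description \cite[\S2.1]{Yu}. The support of the first step of $\ch(P)$ is the set of $c\in[n]$ with $(1,c)\notin P$. The rest of the chain corresponds, under $y\mapsto\hat y$, to the chain of the pipe dream formed by the remaining rows of $P$.

\begin{lemma}\label{lemma:first}
If $\gamma(1)=1$ and a chain in $\Ch_\gamma(w)$ begins with $w\step{1}y$, then $y(1)=n$.
\end{lemma}

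\begin{proof}
Replacing the first step by $y\step{1}y$ gives a chain in $\Ch_\gamma(y)$ with $d_1=0$. By \eqref{eq:chains}, some monomial of $\sch_y$ is divisible by $x_1^{n-1}$. So $y$ has a pipe dream whose first row is full, which forces $y(1)=n$.
\end{proof}

\begin{definition}[The map $\sort$]\label{definition:sort}
For $n\leq2$ let $\sort$ be the identity. For $n>2$ and $C\in\Ch_\gamma(w)$, use exchanges to move the step of level $1$ past each of the steps before it. By Lemma~\ref{lemma:first}, the rest of the resulting chain corresponds under $y\mapsto\hat y$ to a chain in $S_{n-1}$. Apply $\sort$ to that chain.
\end{definition}

By Theorem~\ref{theorem:exchange} and induction on $n$, $\sort$ is a bijection $\Ch_\gamma(w)\to\Ch_{\mathrm{id}}(w)$ that preserves every $d_k$. This proves the first assertion of Theorem~\ref{theorem:allorders}.

\section{Growth diagrams}\label{section:growth}

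\subsection{Lenart's local move}

\begin{definition}[Growth, the map $\flip$]\label{definition:growth}
Let $u\lessdot_kv\lessdot_lw$, and let $v'$ be the other element strictly between $u$ and $w$. Lenart's local move \cite{Lenart} replaces this chain by $u\lessdot_lv'\lessdot_kw$ if these two relations hold, and by $u\lessdot_lv\lessdot_kw$ otherwise.

Given two steps $u\step{k}v\step{l}w$, write them as increasing chains and apply local moves until all the $l$-covers come first. The moves fill a rectangular \emph{growth diagram}, so the order in which they are made does not matter. We call the resulting replacement of $v$ \emph{growth}.

Yu's map $\flip$ \cite[\S5]{Yu} starts from a chain in $\Ch_{(n-1,\ldots,1)}(w)$. It uses growth to move level $1$ past the levels $2,\ldots,n-1$, then level $2$ past the levels $3,\ldots,n-1$, and so on.
\end{definition}

We say that an arc $c\to c'$ \emph{hits} a set $A$ if $c'\in A$ and $A\cap[c,c')=\emptyset$.

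\begin{lemma}[Growth through one cover]\label{lemma:onecover}
Let $u\lessdot_kv$ have arc $c\to c'$, and let $v\step{1}w$ have support $A$. If the arc does not hit $A$, then growth produces the step of level $1$ from $u$ with support $A$. If the arc hits $A$, then the new support is
$$(A\cup\{c\})\setminus\{z\},$$
where $z$ is the largest element of $A$ such that all columns in $A\cap(c',z]$ hold tails in $\bar v$.
\end{lemma}

\begin{proof}
Consider first a single local move, in which a $k$-cover with arc $c\to c'$ is followed by a $1$-cover with arc $a\to a'$. If the four columns are distinct, the two arcs are applied in the opposite order. Otherwise only three columns are involved. We cannot have $a=c$, since column $c$ holds a tail after the first cover. The table lists the remaining cases, with the letters in the three columns; $i$ is a head other than $1$, and $j,j'$ are tails.
$$\begin{array}{c|l|c|c|c|c}
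&\text{condition}&\text{old chain}&\text{new middle}&\text{new $1$-arc}&\text{new $k$-arc}\\ \hline
(1)&a'=c&1ij,\ 1ji,\ j1i&i1j&a\to a'&a\to c'\\
(2)&a'=c',\ c<a&i1j,\ j1i,\ ji1&ij1&a\to a'&c\to a\\
(3)&a'=c',\ a<c&1ij,\ 1ji,\ ij1&i1j&a\to c&c\to c'\\
(4)&a=c',\ \text{head in }a'&1ji,\ j1i,\ ji1&ij1&c\to a'&c\to c'\\
(5)&a=c',\ \text{tail in }a'&1jj',\ j1j',\ jj'1&j1j'&c\to c'&c'\to a'
\end{array}$$
In (1)--(4) both new arcs increase the length, so they are covers. They have the required levels, and the middle element has changed, so this is the result of Lenart's move. In (5) the other middle element is $1j'j$ or $j'j1$. The chain through it exchanges two tails, so the middle element is kept.

Now let $A=\{a_0<\cdots<a_m\}$, and pass the $k$-cover through the $1$-arcs $a_{t-1}\to a_t$ in order. Call a move \emph{plain} if its four columns are distinct or it is of type (1) or (2). A plain move keeps the $1$-arc $a\to a'$, and its only effect on the $k$-arc is to move an end at $a'$ to $a$. Hence the first move that is not plain can arise in only two ways. Either $c'=a_0$ and the first move is of type (4) or (5), or $a_{t-1}<c<c'=a_t$ and the $t$-th move is of type (3). In both cases the original arc hits $A$. If it does not hit $A$, then every move is plain and the support is unchanged.

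Suppose that the arc hits $A$ at $c'=a_t$. After the first $t$ moves, the new chain of $1$-covers has brought the letter $1$ to column $c$, and the $k$-arc is $c\to a_t$. Moves of type (5) follow for as long as the next column of $A$ holds a tail. When they stop, the $k$-arc is $z^-\to z$, where $z^-$ precedes $z$ in $A\cup\{c\}$, and the letter $1$ has visited all the columns of $A\cup\{c\}$ up to $z^-$. If $z=a_m$ we are done. Otherwise a move of type (4) takes the letter $1$ from $z^-$ to the element of $A$ after $z$, and all later moves are plain.
\end{proof}

\begin{example}
In Example~\ref{example:exchange}, the arc $3\to4$ does not hit $A$, and the arc $2\to3$ hits $A$ with $z=4$. Growth therefore produces the support $\{1,2,3,5\}$ and the word $25341$. This word differs from $\bar w=45231$ by a cycle that moves two heads, so there is no step of level $3$ between them. Thus the exchange and growth are different operations in general.
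\end{example}

\subsection{Sorted tails}

Call $w$ \emph{$k$-sorted} if $w(k+1)>\cdots>w(n)$, that is, if the tails of $\bar w$ decrease from left to right.

\begin{lemma}\label{lemma:sorted}
In the setting of Definition~\ref{definition:exchange}, suppose that $w$ is $k$-sorted.
\begin{enumerate}
\item[(a)] The permutation $y$ is $k$-sorted.
\item[(b)] If $b\to b'$ and $c\to c'$ are arcs of $u\step{k}v$ with $b<c$, then $b'\leq c$.
\item[(c)] Each class is an interval: $K_t=[\alpha_t,\beta_t]$.
\item[(d)] If $b\in B$ and $b-1\notin B$, then $\bar u(b)$ is a head. In particular, $\bar u(\alpha_{t+1})$ is a head if $t<r$ and $\alpha_t<e_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a $1$-cover or a $k$-cover, the letter that moves to the right is a head. If the letter that moves to the left is a tail, then every tail that it passes is larger. So once a tail stands to the left of a larger tail, no such cover can reverse their order. Since $w$ is $k$-sorted, no tail passes another tail in either of the chains $u\step{k}v\step{1}w$ and $u\step{1}y\step{k}w$. This gives (a).

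By Lemma~\ref{lemma:paths}(b), a failure of (b) would put the tail $\bar u(c')$ under the arc $b\to b'$, so one tail would pass another.

For (c), suppose that a column lies strictly between consecutive elements $c<c'$ of $K_t$. It is blank by Lemma~\ref{lemma:classes} and is not in $A$, so it holds the same tail throughout the first chain. The tail $\bar u(c')$ passes it on its way to column $c$, which is impossible.

Part (d) is clear for $b=\min B$. Otherwise the step $u\step{1}y$ moves $\bar u(b)$ past the larger letter $\bar u(b-1)$, so $\bar u(b)$ is not a tail. Finally, if $t<r$ and $\alpha_t<e_t$, then $f_t<\beta_t$, and so $\alpha_{t+1}-1\notin B$.
\end{proof}

\begin{proposition}[The exchange is growth]\label{proposition:growth}
If $u\step{k}v\step{1}w$ and $w$ is $k$-sorted, then growth and the exchange replace $v$ by the same permutation.
\end{proposition}

\begin{proof}
We pass the step of level $1$ through the arcs of $u\step{k}v$ from right to left, using Lemma~\ref{lemma:onecover}. By Lemma~\ref{lemma:sorted}(c), $A$ is the union of the intervals $[e_t,\beta_t]$, and $K_t$ contains $e_t-\alpha_t$ arcs. We claim that at every stage the support is the union of intervals $W_t\subseteq K_t$, where $W_t$ is $[e_t,\beta_t]$ translated to the left by the number of arcs in $K_t$ already treated. At the last stage this union is $B$, as required.

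Suppose that the claim holds just before the arc $c\to c'$ is treated. By Lemma~\ref{lemma:sorted}(b), the arcs already treated are those with left end at least $c'$, and the current word agrees with $\bar u$ to the right of $c'$. If $c'$ lies in no class, the arc does not hit the support. Otherwise $c'\in[\alpha_t,e_t]$ for some $t$, and $c'=\min W_t$.

If $c'=\alpha_t$, then $t>1$ and $c\leq\beta_{t-1}$. No arc in $K_{t-1}$ has been treated, so $\beta_{t-1}$ belongs to the support. The arc does not hit it, and nothing changes.

If $c'>\alpha_t$, then $c=c'-1$ lies in $K_t$, and the arc hits the support. The columns of $W_t$ to the right of $c'$ hold tails. The next element of the support, if there is one, is $\alpha_{t+1}$, and it holds a head by Lemma~\ref{lemma:sorted}(d). Hence $z=\max W_t$, and $W_t$ is translated one column to the left. This proves the claim.
\end{proof}

\section{Bumpless pipe dreams}\label{section:bpd}

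\subsection{The Gao--Huang algorithm on words}

A \emph{bumpless pipe dream} of size $n$ is a tiling of the $n\times n$ grid by blank, horizontal, vertical and crossing tiles, $r$-tiles (joining the east and south edges) and $j$-tiles (joining the north and west edges). The tiles must form $n$ pipes that run from the east side of the grid to the south side, no two of which cross twice. We call the pipe that enters in row $i$ \emph{pipe $i$}. The tiling belongs to $\BPD(w)$ if pipe $i$ leaves in column $w(i)$ for every $i$.

\begin{definition}[The chain of a bumpless pipe dream]
For $0\leq k\leq n$ let $u_k=u_k(D)$ be the $k$-sorted permutation such that, for $i\leq k$, pipe $i$ crosses the lower edge of row $k$ in column $u_k(i)$. Thus $u_0=w_0$ and $u_{n-1}=u_n=w$. Yu \cite[\S3]{Yu} proves that $u_k\step{k}u_{k-1}$ for $1\leq k<n$, and that
$$\ch(D)=(u_{n-1},\ldots,u_1,u_0)$$
defines a weight-preserving bijection $\BPD(w)\to\Ch_{(n-1,\ldots,1)}(w)$.
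\end{definition}

\begin{definition}[The maps $\nabla$ and $\varphi$ {\cite[\S3]{GH}}]\label{definition:nabla}
Let $\rho$ be the first row of $D$ that contains a blank tile, and mark the rightmost blank tile in that row. Then repeat the following. Move the mark to the last tile $(i,q)$ of the run of consecutive blank tiles that contains it, and let $\pi$ be the pipe through $(i,q+1)$.
\begin{enumerate}
\item Suppose that $\pi$ leaves column $q+1$ at a $j$-tile $(i',q+1)$. Between rows $i$ and $i'$, move $\pi$ into column $q$, and move the vertical portions of other pipes from column $q$ into column $q+1$. The tile $(i',q+1)$ becomes blank and receives the mark.
\item Otherwise $\pi$ runs down column $q+1$ to the south side, and it crosses the pipe that leaves in column $q$. Make the same change down to this crossing, uncross the two pipes, and stop.
\end{enumerate}
The result is $\nabla D$, and $\pop(D)=(q,\rho)$ for the last value of $q$. The pipe dream $\varphi(D)$ has a crossing at $(\rho,q-\rho+1)$ for each pair $(q,\rho)$ among $\pop(D),\pop(\nabla D),\pop(\nabla^2D),\ldots$.
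\end{definition}

In terms of words this algorithm has a short description.

\begin{lemma}[One application of $\nabla$]\label{lemma:pop}
Suppose that $D$ has a blank tile in row $1$. Put $q_1=u_1(1)-1$ and
\begin{equation}\label{eq:pop}
q_k=\min\{q\geq q_{k-1}:\bar u_k(q+1)\leq k\}\qquad(2\leq k\leq n).
\end{equation}
These minima exist. For $1\leq k\leq n$, the word of $u_k(\nabla D)$ is obtained from $\bar u_k$ by exchanging the letters in columns $q_k$ and $q_k+1$. Moreover $\pop(D)=(q_{n-1},1)$.
\end{lemma}

\begin{proof}
Move (1) exchanges the contents of columns $q$ and $q+1$ along the lower edges of rows $i,\ldots,i'-1$, and it changes nothing along the other horizontal grid lines. Move (2) does the same along the lower edges of rows $i,\ldots,n$. Indeed, below the crossing the tiles stay the same, but the two pipes have traded places. So the lower edge of each row is affected by exactly one move. The letter in column $q+1$ is a head there, so the exchange keeps the word $k$-sorted.

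It remains to check that the value of $q$ at the lower edge of row $k$ is $q_k$. For $k=1$ this holds because the blank tiles of row $1$ lie in columns $1,\ldots,u_1(1)-1$. Suppose that the value at the lower edge of row $k-1$ is $q$. If $(k,q+1)$ is not a $j$-tile, then $\pi$ crosses the lower edge of row $k$ in column $q+1$, and the value stays $q$. If it is a $j$-tile, the mark passes over this tile and the blank tiles that follow it. None of them has a pipe on its lower edge. The next tile is not blank and has no pipe on its west edge, so it has a pipe on its lower edge. In both cases the new value is given by \eqref{eq:pop}.

Finally $q_n=q_{n-1}$, since every letter is at most $n$.
\end{proof}

\subsection{Removing the first row}

Let $D$ have $m$ blank tiles in row $1$. The step $u_1\step{1}w_0$ has support $A_1=\{m+1,\ldots,n\}$. Put $y_1=w_0$. For $k=2,\ldots,n-1$, apply the exchange to $u_k\step{k}u_{k-1}\step{1}y_{k-1}$ to obtain
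\begin{equation}\label{eq:sweep}
u_k\step{1}y_k\step{k}y_{k-1},\qquad y_k=A_k\cdot u_k.
\end{equation}
These are the exchanges in the first round of $\sort$. By Lemma~\ref{lemma:sorted}(a) and induction, each $y_k$ is $k$-sorted, and hence also $(k+1)$-sorted. So Lemma~\ref{lemma:sorted} applies to every one of these exchanges.

\begin{proposition}[The exchange is $\nabla^m$]\label{proposition:row}
For $1\leq k<n$, the values of $q_k$ for $D,\nabla D,\ldots,\nabla^{m-1}D$ are the elements of $[n]\setminus A_k$ in decreasing order.
\end{proposition}

\begin{proof}
For $k=1$ the values are $m,m-1,\ldots,1$. Let $k\geq2$, assume the statement for $k-1$, and use the notation of Definition~\ref{definition:exchange} with $u=u_k$, $A=A_{k-1}$ and $B=A_k$. Every value of $q_{k-1}$ is less than $n$, so $\beta_r=n$.

By Lemma~\ref{lemma:pop}, the values of $q_k$ are the outputs of the following process. Start with the word $\bar u$, and take as inputs the elements of $[n]\setminus A$ in decreasing order. On input $q$, find the first head to the right of column $q$, exchange it with its left neighbor, and output its new column.

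We prove by downward induction on $t$ that the inputs in $(\beta_{t-1},\beta_t]$ produce the elements of $(\beta_{t-1},\beta_t]\setminus B$ in decreasing order. Since $K_t$ is an interval, the inputs and the required outputs are
$$\begin{array}{lll}
\text{inputs:}&e_t-1,\ldots,\alpha_t,\quad&\alpha_t-1,\ldots,\beta_{t-1}+1,\\[2pt]
\text{outputs:}&\beta_t,\ldots,f_t+1,&\alpha_t-1,\ldots,\beta_{t-1}+1.
\end{array}$$
In each line the first group has $e_t-\alpha_t$ terms. The earlier outputs are all greater than $\beta_t$, so the current word still agrees with $\bar u$ in the columns $\leq\beta_t$.

Suppose that the first group is not empty. The columns in $(\alpha_t,\beta_t]$ hold tails. Since the minimum in \eqref{eq:pop} exists, we must have $\beta_t<n$, and so $t<r$. By Lemma~\ref{lemma:sorted}(d), $\bar u(\alpha_{t+1})$ is a head. The earlier outputs are some numbers greater than $\alpha_{t+1}$, followed by $\alpha_{t+1}-1,\ldots,\beta_t+1$. They have therefore carried this head to column $\beta_t+1$. Each input in the first group finds this head and moves it one column to the left. The outputs are $\beta_t,\ldots,f_t+1$, and the columns $\leq f_t$ are not changed.

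Suppose that the second group is not empty. Then $\alpha_t-1\notin B$, so column $\alpha_t$ holds a head by Lemma~\ref{lemma:sorted}(d). Each input $q$ in this group finds that head in column $q+1$, and the output is $q$.
\end{proof}

\begin{example}
Let $D\in\BPD(216534)$ be the example in \cite[\S3]{Yu}, whose words $\bar u_k$ are listed below. The last column gives the values of $q_k$ for $D$, $\nabla D$ and $\nabla^2D$, computed from \eqref{eq:pop}.
$$\begin{array}{c|c|l|l|c|c}
k&\bar u_k&\text{arcs of }u_k\step{k}u_{k-1}&\text{classes}&A_k&q_k\\ \hline
1&654132&4\to5\to6&&\{4,5,6\}&3,2,1\\
2&651423&3\to4,\ 5\to6&\{3,4\},\{5\},\{6\}&\{3,5,6\}&4,2,1\\
3&261543&1\to2\to4\to5&\{3\},\{4,5\},\{6\}&\{3,4,6\}&5,2,1\\
4&216543&2\to3&\{2,3,4\},\{6\}&\{2,3,6\}&5,4,1\\
5&215643&3\to4&\{2\},\{3\},\{6\}&\{2,3,6\}&5,4,1
\end{array}$$
The first row of $\varphi(D)$ has crossings in columns $1$, $4$ and $5$.
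\end{example}

\subsection{Proof of Yu's conjecture}

\begin{proof}[Proof of Theorems~\ref{theorem:main} and~\ref{theorem:allorders}]
It remains to show that
$$\flip(\ch(D))=\sort(\ch(D))=\ch(\varphi(D)).$$
We use induction on $n$. For $n\leq2$ each permutation has only one chain, so let $n>2$.

By Proposition~\ref{proposition:growth}, each exchange in \eqref{eq:sweep} agrees with growth. So the first rounds of $\flip$ and of $\sort$ produce the same chain
\begin{equation}\label{eq:round}
w\step{1}y_{n-1}\step{n-1}y_{n-2}\step{n-2}\cdots\step{2}y_1=w_0,
\end{equation}
whose first step has support $A_{n-1}$. By Lemma~\ref{lemma:pop} and Proposition~\ref{proposition:row}, the crossings in the first row of $\varphi(D)$ lie exactly in the columns $[n]\setminus A_{n-1}$. Hence the first step of \eqref{eq:round} is the first step of $\ch(\varphi(D))$.

The diagram $\nabla^mD$ has no blank tile in row $1$, so its first pipe fills the first row and the first column. Deleting these leaves a bumpless pipe dream $D'$ of size $n-1$. The moves of Definition~\ref{definition:nabla} never reach the deleted row or column. They therefore act on $\nabla^mD$ as they act on $D'$, with both entries of $\pop$ increased by $1$; this is also noted in \cite[\S4.3]{Samuel}. Thus the rows of $\varphi(D)$ below the first form the pipe dream $\varphi(D')$.

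Write $A_k=\{a_0<a_1<\cdots\}$, which contains $n$, and put $a_{-1}=0$. By Lemma~\ref{lemma:pop} and Proposition~\ref{proposition:row}, the word of $u_k(\nabla^mD)$ is obtained from $\bar u_k$ by moving the letter in each column $a_t$ to column $a_{t-1}+1$, and every other letter one column to the right. This is the word of $y_k=A_k\cdot u_k$ with its final letter $1$ moved to the front. Consequently
$$\hat y_k=u_{k-1}(D')\qquad(1\leq k<n).$$
So the part of \eqref{eq:round} after the first step corresponds to $\ch(D')$ under $y\mapsto\hat y$.

This isomorphism commutes with Lenart's local move. The remaining rounds of $\flip$ and of $\sort$ therefore compute $\flip(\ch(D'))$ and $\sort(\ch(D'))$. By induction both are equal to $\ch(\varphi(D'))$, which corresponds to the rest of $\ch(\varphi(D))$.
\end{proof}

\begin{remark}
The proof also identifies the intermediate stages of the two algorithms. After $p$ rounds of $\flip$, the first $p$ steps of the chain record the first $p$ rows of $\varphi(D)$. The other steps record the bumpless pipe dream that is left when the Gao--Huang algorithm has removed the blank tiles from the first $p$ rows.
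\end{remark}

\section*{Notation and conventions}

\begin{description}
\item[$\bar u$] The word $u^{-1}$. At level $k$ its letters $\leq k$ are heads and the others are tails (Definition~\ref{definition:words}).
\item[$A\cdot v$] The result of sliding the letter $1$ along the set of columns $A$ (Definition~\ref{definition:support}).
\item[$K_t$] The $t$-th class, with least element $\alpha_t$ and greatest element $\beta_t$. It meets $A$ in the final segment that starts at $e_t$, and $B$ in the initial segment that ends at $f_t$ (Definition~\ref{definition:exchange}).
\item[$\sort$, $\flip$] The rearrangements of a chain by exchanges and by growth (Definitions~\ref{definition:sort} and~\ref{definition:growth}).
\item[$\nabla$, $\varphi$] One step of the Gao--Huang algorithm, and the resulting bijection (Definition~\ref{definition:nabla}).
\end{description}
Numbered references to \cite{GH} and \cite{Yu} follow the arXiv versions.

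\end{document}
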